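# One monadic letter and two variables suffice: a dichotomy for predicate modal logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rybakov and Shkatov proved that QK4.3 and QS4.3 are undecidable with two individual variables, one monadic letter and one proposition letter. We remove the proposition letter, use only formulas of modal depth one, and extend the result to every logic QΛ such that Λ contains no axiom of bounded alternativity. For all other Λ our fragment is decidable. The result covers QS5, for which decidability had been conjectured. We also show that the logics of the natural numbers and of the real line are $\Pi^1_1$-hard with two variables and one monadic letter.

## 1. Introduction

### Known results

Kripke [6] proved that monadic predicate modal logic is undecidable. Kontchakov, Kurucz and Zakharyaschev [5] showed that two variables suffice for most standard logics if the number of monadic letters is not bounded. The best results known to us for a bounded number of letters are the following.

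* Two variables and one monadic letter suffice for the logics between QK and one of QGL, QGrz, QKTB (Rybakov and Shkatov [12]). This does not cover logics of linear frames or QS5.
* Two variables, one monadic letter **and one proposition letter** suffice for QK4.3, QS4.3 and QK4.3.D.X, with or without the Barcan formula [13, 14]. In that language the logics of $(\mathbb N,<)$ and $(\mathbb N,\le)$ are $\Pi^1_1$-hard, and those of $(\mathbb R,<)$ and $(\mathbb R,\le)$ are $\Sigma^0_1$-hard [13]. The authors of [13] ask whether the proposition letter is necessary, and consider it plausible that the logics of $\mathbb N$ are decidable without it. They note the same gap for GL.3, Grz.3 and S5.
* Rybakov [11] proves recursive inseparability results for many logics. For QS5 he needs either three variables and one monadic letter, or two variables and three monadic letters. He conjectures [11, §7.3] that two-variable QS5 is undecidable with two monadic letters and decidable with one.

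### Notation

Our languages have no equality, constants or function symbols. Kripke models have expanding domains unless stated otherwise. The logic QK is sound and complete for these models [3, 4]. For a frame or a class of frames $\mathcal C$, we write $\mathbf L(\mathcal C)$ and $\mathbf L_c(\mathcal C)$ for its predicate logics with expanding and with constant domains. Hardness refers to many-one reductions.

Let $\mathcal F$ be the set of sentences in the variables $x,y$ that are built by Boolean connectives and quantifiers from the formulas
$$\Box(P(u)\to P(v)),\qquad \Diamond(P(u)\wedge P(v)),\qquad u,v\in\{x,y\}.$$
These sentences contain only the letter $P$, have modal depth at most one, and have no quantifier in the scope of a modality.

Put $\pi_j=p_1\wedge\dots\wedge p_{j-1}\wedge\neg p_j$ and
$$\mathit{alt}_n=\neg(\Diamond\pi_1\wedge\dots\wedge\Diamond\pi_{n+1}).$$
A frame validates $\mathit{alt}_n$ iff each of its worlds sees at most $n$ worlds.

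Let Λ be a normal propositional modal logic, and let QΛ be the least normal predicate logic containing it. The *expansion* of a sentence over a nonempty finite set $D$ is the propositional formula obtained by replacing quantifiers with conjunctions and disjunctions over $D$, and treating distinct atoms as distinct propositional variables. Let $\Lambda^{\rm fin}$ consist of the formulas whose universal closures have all their expansions in Λ.

The set $\Lambda^{\rm fin}$ contains Λ, the classical validities and the Barcan formula $\mathit{bf}$. It is closed under modus ponens, generalization, necessitation and substitution. Hence
$$\mathrm{Q}\Lambda\subseteq \mathrm{Q}\Lambda\oplus\mathit{bf}\subseteq\Lambda^{\rm fin}.$$
If Λ is the propositional logic of $\mathcal C$, then $\Lambda^{\rm fin}$ is the logic of $\mathcal C$ with finite constant domains, so it contains $\mathbf L_c(\mathcal C)$.

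### New results

**Theorem 1.**

(a) *Suppose that Λ contains no $\mathit{alt}_n$ and that $\mathrm{QK}\subseteq L\subseteq\Lambda^{\rm fin}$. Then $L\cap\mathcal F$ is undecidable. If $L$ is recursively enumerable, then $L\cap\mathcal F$ is $\Sigma^0_1$-complete.*

(b) *Suppose that some world of a frame $\mathfrak F$ sees infinitely many worlds and that $\mathrm{QK}\subseteq L\subseteq\mathbf L_c(\mathfrak F)$. Then $L\cap\mathcal F$ is $\Sigma^0_1$-hard.*

(c) *Suppose that every world of every frame in $\mathcal C$ sees finitely many worlds, with no common bound. Then $\mathbf L(\mathcal C)\cap\mathcal F$ and $\mathbf L_c(\mathcal C)\cap\mathcal F$ are $\Pi^0_1$-hard.*

In particular, QK4.3, QS4.3, QK4.3.D.X, QGL.3, QGrz.3 and QS5, with or without $\mathit{bf}$, are $\Sigma^0_1$-complete already in $\mathcal F$. Part (b), applied to $(\mathbb Q,<)$ and $(\mathbb Q,\le)$, covers both intervals of logics in [14, Theorem 3]. So Theorem 1 strengthens all three theorems of [14]. It also proves the first of Rybakov's two conjectures and refutes the second.

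The hypothesis of (a) is exact, by the following simple converse.

**Theorem 2.** *If a normal predicate modal logic $L$ contains some $\mathit{alt}_n$, then $L\cap\mathcal F$ is decidable. Consequently:*

* *the $\mathcal F$-fragment of $\mathrm Q\Lambda$, or of $\mathrm Q\Lambda\oplus\mathit{bf}$, is decidable iff Λ contains some $\mathit{alt}_n$;*
* *the $\mathcal F$-fragment of $\mathbf L(\mathcal C)$, or of $\mathbf L_c(\mathcal C)$, is decidable iff there is a finite bound on the number of successors of worlds in $\mathcal C$.*

Call a linear order *Dedekind complete* if every nonempty subset that is bounded below has an infimum.

**Theorem 3.** *Let $(W,<)$ be a Dedekind complete linear order containing an infinite ascending sequence, and let ${<}\subseteq R\subseteq{\le}$. Every $L$ with $\mathbf L(W,R)\subseteq L\subseteq\mathbf L_c(W,R)$ is $\Pi^1_1$-hard in the language with two variables and a single monadic letter.*

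This applies to $\mathbb N$, $\mathbb Z$, $\mathbb R$ and all infinite ordinals. For $\mathbb N$ it answers the question of [13]. For $\mathbb R$ it also raises the lower bound of [13] from $\Sigma^0_1$ to $\Pi^1_1$.

For QK4.3, QS4.3 and QS5, none of the three parameters of Theorem 1 can be lowered. Their one-variable fragments and their propositional fragments are decidable (see [2]), and at modal depth zero we have classical monadic logic.

### Method

We identify an individual with the set of accessible worlds at which it satisfies $P$. The basic formulas of $\mathcal F$ then express inclusion and overlap of sets. The use of overlap is a form of Kripke's trick [6].

The main new step, in Section 2, simulates counter machines by two-variable sentences about arbitrary families of sets. Section 3 removes the auxiliary unary letters. Coding letters by lengths of chains of individuals, and arguing through recursive inseparability, are ideas also used in [11]. Dedekind completeness was used to obtain high undecidability for products of modal logics in [9].

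## 2. Counter machines in families of sets

A *set structure* is a nonempty family $\mathcal A$ of subsets of a set $\Omega$, called its *base*, together with interpretations of some unary letters as subfamilies of $\mathcal A$. We describe set structures by first-order formulas in the variables $x,y$, which range over $\mathcal A$. Besides the unary letters there are two binary symbols: $x\subseteq y$, and $x\circ y$, meaning $x\cap y\neq\varnothing$. For a formula $\varphi(x)$, we write $\varphi(y)$ for the result of interchanging $x$ and $y$ throughout.

A set $c$ *cuts* a set $a$ if $a$ has a point in $c$ and a point outside $c$. This is expressed by
$$\mathrm{cut}(x,y)\;=\;x\circ y\wedge\neg(y\subseteq x).$$
Two properties are immediate.

* **(C1)** If $c$ cuts $a$ and $a\subseteq a'$, then $c$ cuts $a'$.
* **(C2)** If $c\subseteq d\subseteq c'$ and both $c$ and $c'$ cut $a$, then $d$ cuts $a$.

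### Machines and types

A *machine* $M$ with $k$ counters has finitely many states, an initial state $q_0$, a possibly empty set of accepting states, and finitely many instructions $(q,Z,\delta,q')$. In an instruction, $q$ is not accepting, $Z\subseteq\{1,\dots,k\}$, $\delta\in\{-1,0,1\}^k$, and $\delta_i\ge0$ for $i\in Z$. The instruction permits a *step* from a configuration $(q,\mathbf n)$, with $\mathbf n\in\mathbb N^k$, to $(q',\mathbf n+\delta)$, provided that $Z=\{i:n_i=0\}$.

Runs start at $(q_0,\mathbf 0)$. A run is *good* if it is infinite or ends in an accepting state.

We use five *colours*, $0,1,2,3,*$. Let $\gamma(0),\gamma(1),\gamma(2),\dots$ be the sequence
$$0,1,2,3,1,2,3,1,\dots$$
Then $\gamma(n)\equiv n\pmod 3$, and $\gamma(n)=0$ iff $n=0$. Also $\gamma(n+1)=\gamma(\gamma(n)+1)$.

The *type* of $(q,\mathbf n)$ is $(q,\gamma(n_1),\dots,\gamma(n_k))$. Let $\tau_0$ be the type of $(q_0,\mathbf0)$. Write $\tau\to\tau'$ if some step leads from a configuration of type $\tau$ to one of type $\tau'$. This finite relation is computable from $M$, since it suffices to inspect steps from configurations with all counters at most $4$.

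* **(T)** If $(q,\mathbf n)$ and $(q',\mathbf n')$ have types $\tau\to\tau'$, and $|n_i'-n_i|\le1$ for all $i$, then there is a step from $(q,\mathbf n)$ to $(q',\mathbf n')$.

To see this, take an instruction $(q,Z,\delta,q')$ witnessing $\tau\to\tau'$. It applies to $(q,\mathbf n)$, because the type determines which counters are zero. The numbers $\delta_i$ and $n'_i-n_i$ are congruent modulo $3$ and lie in $\{-1,0,1\}$, so they are equal.

### The sentence $\Phi_M$

Each counter is represented by a chain of coloured sets. A configuration is represented by a set, and its counter values are the places at which the chains cut it.

Take a unary letter $Q_q$ for each state $q$, and a unary letter $K_{i,r}$ for each counter $i$ and colour $r$. Put $K_i(x)=\bigvee_rK_{i,r}(x)$. For a set $X$ of colours, put
$$S_{i,X}(x)=\bigwedge_{r\in X}\exists y\,(K_{i,r}(y)\wedge\mathrm{cut}(y,x))\;\wedge\;\bigwedge_{r\notin X}\neg\exists y\,(K_{i,r}(y)\wedge\mathrm{cut}(y,x)).$$
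This says that $X$ is exactly the set of colours of the members of $K_i$ that cut $x$. For types $\tau=(q,r_1,\dots,r_k)$ and $\tau'=(q',r'_1,\dots,r'_k)$, put
$$\mathrm{Conf}_\tau(x)=Q_q(x)\wedge\bigwedge_iS_{i,\{r_i\}}(x),\qquad \mathrm{Link}_{\tau,\tau'}(x)=\bigwedge_iS_{i,\{r_i,r'_i\}}(x).$$

Let $\Phi_M$ be the conjunction of the following sentences, for all counters $i$.

**(A1)** $\forall x\forall y\,(K_i(x)\wedge K_i(y)\to x\subseteq y\vee y\subseteq x)$, and $\forall x\,\neg(K_{i,r}(x)\wedge K_{i,s}(x))$ for $r\ne s$.

**(A2)** $\forall x\forall y\,(K_{i,0}(x)\wedge K_i(y)\wedge y\subseteq x\to K_{i,0}(y))$.

**(A3)** For each $r\in\{0,1,2,3\}$:
$$\forall x\,\big(K_{i,r}(x)\to\exists y\,(\mathrm{cut}(x,y)\wedge(S_{i,\{r,\gamma(r+1)\}}(y)\vee S_{i,\{r,*\}}(y)))\big).$$

**(A4)** $\exists x\,\mathrm{Conf}_{\tau_0}(x)$.

**(A5)** For each type $\tau$ whose state is not accepting:
$$\forall x\,\Big(\mathrm{Conf}_\tau(x)\to\bigvee_{\tau':\,\tau\to\tau'}\exists y\,\big(x\subseteq y\wedge\mathrm{Link}_{\tau,\tau'}(y)\wedge\exists x\,(x\subseteq y\wedge\mathrm{Conf}_{\tau'}(x))\big)\Big).$$

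An empty disjunction is false.

### From models to runs

A *trace* in a set structure is a finite or infinite sequence of types $\tau_0\to\tau_1\to\cdots$, starting with the initial type, together with members $b_0,e_0,b_1,e_1,\dots$ of the structure such that:

* $b_t$ satisfies $\mathrm{Conf}_{\tau_t}$;
* whenever $\tau_{t+1}$ exists, $e_t$ satisfies $\mathrm{Link}_{\tau_t,\tau_{t+1}}$ and $b_t\cup b_{t+1}\subseteq e_t$.

**Lemma 4.** *Let $\mathcal A$ satisfy (A1)–(A3). For every trace in $\mathcal A$, there is a run of $M$ whose sequence of types is that of the trace. If $\mathcal A$ is finite, the counters of this run are bounded.*

*Proof.* Fix a counter $i$. By (A1), the family $K$ defined by $K_i$ is linearly ordered by inclusion, and each of its members has exactly one colour. For $c,d\in K$, in either order, let $[c,d]$ be the set of members of $K$ between them, endpoints included. Call $c$ and $d$ *close* if every member of $[c,d]$ has the colour of $c$ or the colour of $d$. By (C2):

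> (†) If $a$ satisfies $S_{i,\{r,s\}}$, where possibly $r=s$, and $c,d\in K$ cut $a$ and have colours $r,s$ respectively, then $c$ and $d$ are close.

*Step 1: a reference sequence.* Choose $c_0\in K$ of colour $0$ that cuts $b_0$. Given $c_n$ of colour $\gamma(n)$, (A3) and (†) provide $c_{n+1}$ close to $c_n$, of colour $\gamma(n+1)$ or $*$. Stop if the colour $*$ appears. Let $N\ge1$ be the index at which it appears, and put $N=\infty$ if it never does. Any three consecutive terms of the sequence have distinct colours.

The sequence is strictly increasing. First, $c_0\subsetneq c_1$ by (A2). Next, suppose that $c_{n-1}\subsetneq c_n$ but $c_{n+1}\subseteq c_n$. Then either $c_{n+1}\in[c_{n-1},c_n]$ or $c_{n-1}\in[c_{n+1},c_n]$. Both cases contradict the closeness of consecutive terms.

*Step 2: levels.* For $0\le n<N$, say that $c\in K$ *has level $n$* if it has colour $\gamma(n)$, satisfies $c\subsetneq c_{n+1}$, and, when $n>0$, satisfies $c_{n-1}\subsetneq c$. In particular, $c_0$ has level $0$.

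We claim that if $c$ has level $n$, and $d$ is close to $c$ and is not of colour $*$, then $d$ has a level $n'$ with $|n'-n|\le1$. The following four cases are exhaustive.

1. *$c_{n+1}\subsetneq d$.* Then $c_{n+1}\in[c,d]$, and its colour is not that of $c$. So $d$ has the colour of $c_{n+1}$. Hence $n+1<N$, and $c_{n+2}$ exists. The colour of $c_{n+2}$ differs from those of $c$ and $d$, so $c_{n+2}\notin[c,d]$. Thus $d\subsetneq c_{n+2}$, and $d$ has level $n+1$.
2. *$n>0$ and $d\subsetneq c_{n-1}$.* In the same way, $d$ has the colour of $c_{n-1}$, and $c_{n-2}\subsetneq d$ if $n\ge2$. So $d$ has level $n-1$.
3. *$n=0$ and $d\subseteq c_0$.* By (A2), $d$ has level $0$.
4. *$d\in[c_m,c_{m+1}]$, where $m\in\{n-1,n\}$ and $m\ge0$.* Then $d$ has the colour of $c_m$ or of $c_{m+1}$. In the first case $d\ne c_{m+1}$, so $d$ has level $m$. In the second case $m+1<N$ and $d\neq c_m$, so $d$ has level $m+1$.

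*Step 3: counter values.* For each $t$, choose $d_t\in K$ that cuts $b_t$, with $d_0=c_0$. The colour of $d_t$ is the $i$-th colour of $\tau_t$, so it is not $*$. By (C1), both $d_t$ and $d_{t+1}$ cut $e_t$. By (†), they are close.

By Step 2 and induction, there are numbers $n^t_i<N$ such that $n_i^0=0$, $d_t$ has level $n_i^t$, and $|n_i^{t+1}-n_i^t|\le1$.

Do this for every $i$, and let $q_t$ be the state of $\tau_t$. Then $(q_t,\mathbf n^t)$ has type $\tau_t$. By (T), these configurations form a run. If $\mathcal A$ is finite, each reference sequence is finite, so the counters are bounded. ∎

**Proposition 5.**

(a) *If $\Phi_M$ has a model, then $M$ has a good run. If $\Phi_M$ has a finite model, then $M$ has a good run with bounded counters.*

(b) *If $M$ has a good run, then $\Phi_M$ has a model consisting of at most countably many nonempty subsets of an at most countable base. If the run is finite, the base can be taken finite.*

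*Proof.* (a) By (A4) and (A5), there is a trace that is infinite or ends with a type whose state is accepting. Apply Lemma 4.

(b) Let $(q_t,\mathbf n^t)_{t\in T}$ be a good run, where $T$ is an initial segment of $\mathbb N$. If $T$ is finite, let $N$ be an integer greater than all counter values of the run, and let $V=\{0,\dots,N+1\}$. Otherwise let $N=\infty$ and $V=\mathbb N$. Put $\Omega=T\times V^k$ and $\mathbf1=(1,\dots,1)$. Let $\mathcal A$ consist of the following sets, where $m\in\mathbb N$:
$$\begin{aligned}
c_{i,m}&=\{(t,\mathbf v)\in\Omega:v_i\le m\}&&(1\le i\le k,\ m\le N),\\
g_m&=\{(0,m\mathbf1),\,(0,(m+2)\mathbf1)\}&&(m<N),\\
b_t&=\{(t,\mathbf n^t),\,(t,\mathbf n^t+\mathbf1)\}&&(t\in T),\\
e_t&=b_t\cup b_{t+1}&&(t,\,t+1\in T).
\end{aligned}$$
For $r\neq*$, let $K_{i,r}$ hold exactly of the sets $c_{i,m}$ with $m<N$ and $\gamma(m)=r$. Let $K_{i,*}$ hold only of $c_{i,N}$ if $N$ is finite, and of nothing otherwise. Let $Q_q$ hold exactly of the sets $b_t$ with $q_t=q$.

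Clearly (A1) and (A2) hold. The set $c_{i,j}$ cuts

* $g_m$ iff $j\in\{m,m+1\}$;
* $b_t$ iff $j=n_i^t$;
* $e_t$ iff $j\in\{n_i^t,n_i^{t+1}\}$.

So $g_m$ witnesses (A3) for $c_{i,m}$. The formula $\mathrm{Conf}_\tau$ holds exactly of those $b_t$ for which $(q_t,\mathbf n^t)$ has type $\tau$. Hence $b_0$ witnesses (A4). If $q_t$ is not accepting, then $t+1\in T$, and $e_t$ and $b_{t+1}$ witness (A5) for $b_t$. ∎

## 3. Removing the unary letters

Call a formula about set structures *pure* if it contains no unary letters. Let $\Phi$ be a two-variable sentence, and let $X_1,\dots,X_h$ list all sets of unary letters of $\Phi$. Define pure two-variable formulas as follows, where $U$ ranges over these letters:
$$\begin{aligned}
\mathrm{Old}(x)&=\exists y\,(\mathrm{cut}(y,x)\wedge\neg\exists x\,\mathrm{cut}(x,y)),\\
H_1(x)&=\neg\mathrm{Old}(x),\\
H_{j+1}(x)&=\neg\mathrm{Old}(x)\wedge\exists y\,(y\subseteq x\wedge\neg(x\subseteq y)\wedge H_j(y)),\\
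G_j(x)&=\exists y\,(H_j(y)\wedge\mathrm{cut}(x,y)),\\
U^\sharp(x)&=\bigvee_{j:\,U\in X_j}(G_j(x)\wedge\neg G_{j+1}(x)).
\end{aligned}$$
Obtain $\Phi^\sharp$ by relativizing the quantifiers of $\Phi$ to $\mathrm{Old}$, then replacing each $U$ with $U^\sharp$, and finally adding the conjunct $\exists x\,\mathrm{Old}(x)$. This is a pure two-variable sentence.

**Lemma 6.**

(a) *If $\mathcal B\models\Phi^\sharp$, then some subfamily of $\mathcal B$, with suitable unary predicates, satisfies $\Phi$.*

(b) *Suppose that $\mathcal A\models\Phi$, that $\mathcal A$ has base $\Omega$, and that $\varnothing\notin\mathcal A$. Then $\Phi^\sharp$ has a model $\mathcal B$. Its base is finite if $\Omega$ is finite, and is at most countable if $\Omega$ and $\mathcal A$ are.*

*Proof.* (a) Take the subfamily defined by $\mathrm{Old}$, and interpret each $U$ by $U^\sharp$, evaluated in $\mathcal B$.

(b) For $a\in\mathcal A$, let $\lambda(a)$ be the index $j$ such that $X_j$ is the set of letters true of $a$. Add new points $\langle a,0\rangle,\dots,\langle a,\lambda(a)\rangle$ to the base, and put
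$$\begin{aligned}
\hat a&=a\cup\{\langle a,0\rangle\}\cup\{\langle b,j\rangle:b\in\mathcal A,\ b\subsetneq a,\ 0\le j\le\lambda(b)\},\\
m_{a,j}&=\{\langle a,0\rangle,\dots,\langle a,j\rangle\}\qquad(1\le j\le\lambda(a)).
\end{aligned}$$
Let $\mathcal B$ consist of all sets $\hat a$, all *markers* $m_{a,j}$, and all singletons $\{u\}$ with $u\in\Omega$. The claims about the size of the base are clear. We check four facts.

1. *The map $a\mapsto\hat a$ preserves and reflects $\subseteq$ and $\circ$.* We have $\hat a\cap\Omega=a$, and $a\subseteq b$ implies $\hat a\subseteq\hat b$. If a new point $\langle c,j\rangle$ lies in $\hat a\cap\hat b$, then $\varnothing\ne c\subseteq a\cap b$.

2. *The set $\hat a$ cuts $m_{b,j}$ iff $a=b$.* If $b\subsetneq a$, the marker is included in $\hat a$. If $b\not\subseteq a$, it is disjoint from $\hat a$. If $b=a$, then $\hat a$ contains $\langle a,0\rangle$ but not $\langle a,1\rangle$.

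3. *$\mathrm{Old}$ holds exactly of the sets $\hat a$.* Every marker is cut by a member of $\mathcal B$, by fact 2. Every $\hat a$ is cut by $\{u\}$ for any $u\in a$. So the members of $\mathcal B$ that nothing cuts are exactly the singletons. These cut no marker and no singleton.

4. *$G_j(\hat a)$ holds iff $j\le\lambda(a)$.* The only proper inclusions among markers and singletons are $m_{a,l}\subsetneq m_{a,l'}$ for $l<l'$. So $H_j(m_{a,l})$ holds iff $j\le l$. Now use fact 2 and the fact that singletons are never cut.

By fact 4, $U^\sharp(\hat a)$ holds in $\mathcal B$ iff $U(a)$ holds in $\mathcal A$. Together with facts 1 and 3, this gives $\mathcal B\models\Phi^\sharp$. ∎

## 4. Proofs of Theorems 1 and 2

Let $w$ be a world of a Kripke model, with domain $D_w$ and set of successors $R(w)$. Put
$$[a]_w=\{v\in R(w):v\models P(a)\},\qquad\mathcal A_w=\{[a]_w:a\in D_w\}.$$
For a pure formula $\Psi$, obtain $\Psi^\Box$ by replacing each $u\subseteq v$ with $\Box(P(u)\to P(v))$ and each $u\circ v$ with $\Diamond(P(u)\wedge P(v))$. The members of $\mathcal F$ are exactly the translations of pure two-variable sentences.

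The map $a\mapsto[a]_w$ is onto $\mathcal A_w$. The translation of an atom holds of $a,b$ at $w$ iff the atom holds of $[a]_w,[b]_w$. By induction on formulas, for every pure sentence $\Psi$,
$$w\models\Psi^\Box\iff\mathcal A_w\models\Psi.\tag{1}$$

### Proof of Theorem 1

For $j\in\{0,1\}$, let $I_j$ be the set of $z$ such that the $z$-th partial recursive function has value $j$ at $z$. These two sets are $\Sigma^0_1$-complete and effectively inseparable. Hence no set that includes $I_1$ and is disjoint from $I_0$ is decidable. Every recursively enumerable such set is creative, and therefore $\Sigma^0_1$-complete [10].

By Minsky's theorem [8], we can compute from $z$ a deterministic machine $M_z$ whose maximal run

* ends in an accepting state if $z\in I_0$;
* ends in a non-accepting state if $z\in I_1$;
* is infinite otherwise.

Give $M_z$ an extra counter that is incremented at every step, so that every run with bounded counters is finite. Let
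$$\theta_z=\big((\Phi_{M_z})^\sharp\big)^\Box\in\mathcal F.$$

If $z\in I_1$, then $M_z$ has no good run. By Proposition 5(a), Lemma 6(a) and (1), $\theta_z$ is false at every world of every Kripke model. Hence
$$z\in I_1\ \Longrightarrow\ \neg\theta_z\in\mathrm{QK}.\tag{2}$$

**(a)** Let $z\in I_0$. By Proposition 5(b) and Lemma 6(b), $(\Phi_{M_z})^\sharp$ has a model $\mathcal B$ with a finite base, say $\{1,\dots,n\}$. Since $\mathit{alt}_n\notin\Lambda$, the formula $\Diamond\pi_1\wedge\dots\wedge\Diamond\pi_n$ holds at some world $w$ of the propositional canonical model of Λ. The sets
$$E_j=\{v\in R(w):v\models\pi_j\},\qquad1\le j\le n,$$
are nonempty and pairwise disjoint.

Give this model the constant domain $\mathcal B$, and make $P(a)$ true exactly where $\bigvee_{j\in a}\pi_j$ is true. Then $[a]_w=\bigcup_{j\in a}E_j$. So $\mathcal A_w$ is isomorphic to $\mathcal B$, and $w\models\theta_z$ by (1).

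Thus a propositional substitution instance of the expansion of $\neg\theta_z$ over $\mathcal B$ is false at $w$. That expansion is therefore not in Λ, and we have shown
$$z\in I_0\ \Longrightarrow\ \neg\theta_z\notin\Lambda^{\rm fin}.\tag{3}$$
By (2) and (3), the set $\{z:\neg\theta_z\in L\}$ includes $I_1$ and is disjoint from $I_0$. Both claims follow.

**(b)** Let $w$ see infinitely many worlds in $\mathfrak F$. If $z\notin I_1$, then $M_z$ has a good run, so $(\Phi_{M_z})^\sharp$ has a model $\mathcal B$ with an at most countable base. Identify this base with a subset of $R(w)$. Take the constant domain $\mathcal B$, and let $v\models P(a)$ iff $v\in a$. Then $\mathcal A_w=\mathcal B$, so $\neg\theta_z\notin\mathbf L_c(\mathfrak F)$. Together with (2), this gives $\neg\theta_z\in L$ iff $z\in I_1$.

**(c)** If $z\in I_0$, then (3), applied to the propositional logic of $\mathcal C$, gives $\neg\theta_z\notin\mathbf L_c(\mathcal C)$.

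Conversely, suppose that $\theta_z$ holds at a world $w$ of a model over a frame in $\mathcal C$. Then $\mathcal A_w$ is finite. By (1), Lemma 6(a) and Proposition 5(a), $M_z$ has a good run with bounded counters. This run is finite, so $z\in I_0$.

Hence $\neg\theta_z$ belongs to each of the two logics iff $z\notin I_0$. ∎

### Proof of Theorem 2

We may assume that $L$ is consistent. It then has a canonical Kripke model, in which a sentence is true at all worlds iff it belongs to $L$ [3, Chapter 6].

Fix a world $w$ of this model. Call two successors of $w$ *equivalent* if they agree on $P(a)$ for all $a\in D_w$. Suppose that $v_1,\dots,v_{n+1}$ are pairwise inequivalent successors. For each $j$, there is a Boolean combination $\psi_j$ of atoms $P(a)$, with $a\in D_w$, that is false at $v_j$ and true at every other $v_l$. Substituting $\psi_j$ for $p_j$ gives an instance of $\mathit{alt}_n$ that is false at $w$. This is impossible, because $L$ contains the universal closures of all substitution instances of $\mathit{alt}_n$.

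So there are at most $n$ equivalence classes, and $\mathcal A_w$ is isomorphic to a family of subsets of $\{1,\dots,n\}$. Only finitely many such families exist. By (1), there is therefore a fixed finite list of finite structures such that $\Psi^\Box\in L$ iff $\Psi$ holds in all of them. This condition is decidable.

The two consequences follow by combining this with Theorem 1(a). ∎

## 5. Proof of Theorem 3

Call a run *recurring* if it is infinite and visits $q_0$ infinitely often. It is $\Sigma^1_1$-hard to decide whether a nondeterministic two-counter machine has a recurring run [1]. Let $M$ be such a machine, with no accepting states.

### Recurrence in ordered set structures

We now use set structures with a linearly ordered base and one more binary symbol: $a\prec b$ means that some point of $b$ is greater than every point of $a$. If the base has order type $\omega$, then $\prec$ is well founded, and for nonempty sets
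$$a\prec b\iff a\text{ is finite, and either }b\text{ is infinite or }\max a<\max b.\tag{4}$$

Obtain $\Phi'_M$ from $\Phi_M$ by strengthening (A5) for every type $\tau$ whose state is not $q_0$. For these types, the disjunct for $\tau'$ becomes
$$\exists y\,\big(x\subseteq y\wedge\neg(x\prec y)\wedge\mathrm{Link}_{\tau,\tau'}(y)\wedge\exists x\,(x\subseteq y\wedge x\prec y\wedge\mathrm{Conf}_{\tau'}(x))\big).$$
Let $\Psi_M=(\Phi'_M)^\sharp$, where the translation leaves $\prec$ unchanged.

**Lemma 7.**

(a) *If $\Psi_M$ has a model on which $\prec$ is well founded, then $M$ has a recurring run.*

(b) *If $M$ has a recurring run, then $\Psi_M$ has a model whose base has order type $\omega$.*

*Proof.* (a) As in Lemma 6(a), a subfamily of the model satisfies $\Phi'_M$. There are no accepting states, so this subfamily has an infinite trace. We can choose the trace so that $b_{t+1}\prec e_t$ and $b_t\not\prec e_t$ whenever the state of $\tau_t$ is not $q_0$.

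For such $t$, some $u\in e_t$ is greater than all points of $b_{t+1}$, and some point of $b_t$ is at least $u$. Hence $b_{t+1}\prec b_t$. By well-foundedness, $q_0$ occurs infinitely often in the trace. Lemma 4 gives a recurring run.

(b) Build $\mathcal A$ from a recurring run as in Proposition 5(b). Split $T=\mathbb N$ into consecutive finite blocks, each ending at a time when the state is $q_0$. Order $\Omega$ as follows. Take the blocks in increasing order. Within a block, list the points of the pairwise disjoint sets $b_t$ in decreasing order of $t$. Insert the remaining points of $\Omega$, one after each block.

This order has type $\omega$. If $q_t\ne q_0$, then $t$ and $t+1$ lie in the same block, so
$$\max b_{t+1}<\max b_t=\max e_t.$$
Hence $\mathcal A\models\Phi'_M$.

Now build $\mathcal B$ as in Lemma 6(b), and place the new points as follows. For finite $a\in\mathcal A$, put the points $\langle a,j\rangle$ in the gap immediately before $\max a$. Enumerate the infinite members of $\mathcal A$, and for the $l$-th such member $a$, put the points $\langle a,j\rangle$ in the gap immediately before the $l$-th point of $\Omega$. Each gap receives finitely many points, so the order type is still $\omega$.

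If $a$ is finite, then $\max\hat a=\max a$. If $a$ is infinite, so is $\hat a$. By (4), the map $a\mapsto\hat a$ preserves and reflects $\prec$. The proof of Lemma 6(b) now gives $\mathcal B\models\Psi_M$. ∎

### Expressing well-foundedness

Let $(W,R)$ be as in Theorem 3, and fix $w_0<w_1<w_2<\cdots$ in $W$. Extend the modal translation by reading $x\prec y$ as
$$\Diamond(P(y)\wedge\neg P(x)\wedge\Box\neg P(x)).$$
Since ${<}\subseteq R\subseteq{\le}$, this formula holds of $a,b$ at $w$ iff $[a]_w\prec[b]_w$, where $R(w)$ is ordered by $<$. So (1) remains true. Define the modal formulas
$$\begin{aligned}
B_0(x)&=\top,\qquad B_{j+1}(x)=\exists y\,(y\prec x\wedge B_j(y)),\\
\mathrm{Late}(x)&=\Diamond(\neg P(x)\wedge\Diamond P(x)),\\
\chi&=\exists x\,B_2(x)\to\exists x\,(\mathrm{Late}(x)\wedge\neg B_3(x)).
\end{aligned}$$

**Lemma 8.** *Consider a Kripke model over $(W,R)$.*

(a) *If $w\models\chi\wedge\Box\chi$, then $\prec$ is well founded on $\mathcal A_w$.*

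(b) *If $P$ is empty at all worlds other than $w_2,w_4,w_6,\dots$, then $\chi$ holds at every world.*

*Proof.* (a) Suppose that $a_n\in D_w$ and $[a_{n+1}]_w\prec[a_n]_w$ for all $n$. Choose $v_n\in[a_n]_w$ greater than all points of $[a_{n+1}]_w$. Then $P(a_{n+1})$ fails at every world $\ge v_n$, and $v_0>v_1>\cdots$. This sequence is bounded below by $w$, so it has an infimum $s$. We have $w\le s<v_n$ for all $n$.

It follows that $s\models\chi$, that all $a_n$ lie in $D_s$, and that $v_n$ witnesses $a_{n+1}\prec a_n$ at $s$. So every $a_n$ satisfies every $B_j$ at $s$.

By $\chi$, some $a\in D_s$ satisfies $\mathrm{Late}$ and $\neg B_3$ at $s$. From $\mathrm{Late}(a)$ we get a world $u>s$ with $u\models P(a)$. Choose $n$ with $v_n<u$. Then $u$ witnesses $a_{n+1}\prec a$ at $s$. Hence $s\models B_3(a)$, a contradiction.

(b) Fix a world $s$. All members of $\mathcal A_s$ are subsets of one set of order type $\omega$, so $\prec$ is well founded on $\mathcal A_s$. Suppose that some individual satisfies $B_2$ at $s$. Among these individuals choose $a$ with $[a]_s$ minimal for $\prec$. Then $s\models\neg B_3(a)$.

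Take $a''\prec a'\prec a$ at $s$. There are worlds $u'\in[a']_s$ and $u\in[a]_s$ with $s\le u'<u$. Both belong to $\{w_2,w_4,\dots\}$, so some $w_j$ with $j$ odd lies strictly between them. The worlds $w_j$ and $u$ witness $s\models\mathrm{Late}(a)$. ∎

### The reduction

Put $\eta_M=\chi\wedge\Box\chi\wedge(\Psi_M)^\Box$. This sentence has two variables and contains only the letter $P$.

If $\eta_M$ holds at a world of a model over $(W,R)$, then $M$ has a recurring run, by Lemma 8(a), (1) and Lemma 7(a).

Conversely, suppose that $M$ has a recurring run, and take the model $\mathcal B$ given by Lemma 7(b). Identify its base with $\{w_2,w_4,\dots\}$, preserving the order. Give $(W,R)$ the constant domain $\mathcal B$, and let $v\models P(a)$ iff $v\in a$. Then $\mathcal A_{w_0}=\mathcal B$. By (1) and Lemma 8(b), $w_0\models\eta_M$.

So for every $L$ between $\mathbf L(W,R)$ and $\mathbf L_c(W,R)$, we have $\neg\eta_M\in L$ iff $M$ has no recurring run. ∎

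## 6. A consequence for spatial logic

Lutz and Wolter [7] study modal logics of *region structures*. These are nonempty families of nonempty regular closed subsets of a topological space. Their RCC5 language has modalities for five relations: equality, proper part, its converse, partial overlap, and disjointness of interiors. Their undecidability theorem for RCC5 requires certain suprema of regions to exist, and they note that it does not cover arbitrary families of regions. Section 2 settles that case.

**Corollary 9.** *The RCC5 modal logic of all region structures is undecidable. The RCC5 modal logic of all finite region structures is not recursively enumerable.*

*Proof.* Replacing each region by its interior turns a region structure into a set structure in which $\subseteq$ and $\circ$ are fixed unions of RCC5 relations. Conversely, every nonempty family of nonempty sets is a region structure for the discrete topology.

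We may therefore read $\Phi_{M_z}$ as a two-variable sentence about the RCC5 relations and unary predicates. By Proposition 5, it holds in some region structure iff $z\notin I_1$, and in some finite region structure iff $z\in I_0$. Every such two-variable sentence translates effectively into an equivalent RCC5 modal formula [7, §§3 and 8]. Both claims follow. ∎
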